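# Conditional Coverage at Almost All Times Under Large Distribution Shifts

Claude

*Autonomous unpublished manuscript*

## Abstract

Adaptive conformal inference attains a prescribed coverage frequency on any data stream, but its guarantees for individual time steps need the shift to be small. We show that validity at individual steps requires neither small nor rare shifts. Suppose only that at each step the distribution stays put with probability at least $p$, and otherwise changes in an arbitrary, possibly adversarial, way. For any $\beta<p\alpha$, we construct prediction sets that are essentially no larger than the best sets of fixed nominal level with conditional miscoverage at most $\beta$. Their own conditional miscoverage is below $\alpha$ at all but $\tilde O(T^{1-1/\lambda})$ of $T$ steps, where $\lambda$ solves an explicit equation. The method knows neither $p$ nor $\alpha$, and both the factor $p$ and the exponent are optimal. For environments that do not react to the data, such as hidden Markov models, there is a second sharp threshold: on i.i.d. data the factor $p$ must be paid when $p\le1/2$ and disappears when $p>1/2$. We also determine the order of the safety margin needed under gradual drift.

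## 1 Introduction

Prediction sets are acted on one at a time. A bank that sets reserves from a 90% interval gains little from knowing that the intervals cover 90% of days if they cover only half of the days in a crisis. What it needs is that today's set be reliable under today's conditions.

We study this requirement for a stream of pairs $(X_t,Y_t)$ whose distribution changes over time. Call step $t$ *invalid* if the reported set misses $Y_t$ with probability at least $\alpha$, conditionally on the past and on the current, possibly hidden, state of the world. An unannounced change can make any given step invalid. We therefore ask that invalid steps form a vanishing fraction of all steps.

Gibbs and Candès [8] introduced adaptive conformal inference (ACI), which controls the long-run error frequency without assumptions. They also proved that its coverage is approximately right at most steps when the shift is small. Later work has made the small-shift theory sharp [9, 13]. These results rest on tracking the current distribution, which cannot be done accurately when large changes occur at a constant rate. In that regime one can run ACI at level $\alpha\eta$, so that by Markov's inequality roughly a fraction $\eta$ of the steps at most is invalid. But then the level must tend to zero with $\eta$.

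This paper shows that the level need not tend to zero. What matters is how likely a shift is to persist, whatever its size. If each distribution survives to the next step with probability at least $p$, then any fixed level $\beta<p\alpha$ makes almost all steps valid.

To describe the rates, for $0<\beta<\alpha<1$ and $p\in(0,1]$ let

$$
\psi(s):=\beta\Big(\frac{p\alpha}{\beta}\Big)^s+(1-\beta)\Big(\frac{p(1-\alpha)}{1-\beta}\Big)^s,\qquad \lambda=\lambda(p,\alpha,\beta):=\sup\{s>0:\psi(s)\le1\}. \tag{1}
$$

The function $\psi$ is strictly convex, with $\psi(0)=1$ and $\psi(1)=p$. Hence $\lambda\ge1$ and $\psi(s)<1$ on $(0,\lambda)$. Moreover, $\lambda$ is finite exactly when $\beta<p\alpha$.

Consider procedures that asymptotically operate at level at least $\beta$ on i.i.d. data. For $p<1$, the table gives the best possible exponent of $T$ in their worst-case expected number of invalid steps.

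| Environment | $\beta<p\alpha$ | $p\alpha<\beta<\alpha$ |
|---|---|---|
| may react to past data | $1-1/\lambda$ | $1$ |
| does not react, $p>1/2$ | $\min\{1/2,\,1-1/\lambda\}$ | $1/2$ |
| does not react, $p\le1/2$ | at most $1-1/\lambda$ | $1$ |

The first row is our main result. In its general form the sets compete with a time-varying benchmark of variation $V$, and the optimal rate is $T^{1-1/\lambda}V^{1/\lambda}$ up to a factor $T^{o(1)}$.

### 1.1 Adaptive conformal inference

Conformal inference [18] turns a fitted score $S_t$ and a non-decreasing fitted quantile function $\hat Q_t$ into sets

$$
\hat C_t(a):=\{y:S_t(X_t,y)\le\hat Q_t(1-a)\}.
$$

We use only that these sets shrink as the nominal level $a$ grows, equal $\mathbb R$ for $a<0$, and are empty for $a>1$. Both $S_t$ and $\hat Q_t$ may be refitted from past data in any way. Write $\mathrm{err}_t:=\mathbf 1\{Y_t\notin\hat C_t(\alpha_t)\}$. ACI with target $\beta$ and step size $\gamma$ is the recursion $\alpha_{t+1}=\alpha_t+\gamma(\beta-\mathrm{err}_t)$.

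Let $(\mathcal G_t)$ be any filtration such that $\mathcal G_t$ contains the data before time $t$, the functions $S_t,\hat Q_t$, and the level $\alpha_t$. It may also contain hidden states or $X_t$. Put $\mathcal F_t:=\sigma(\mathcal G_t,X_t,Y_t)$ and

$$
M_t(a):=\mathbb P(Y_t\notin\hat C_t(a)\mid\mathcal G_t),\qquad N_T(\alpha):=\#\{t\le T:M_t(\alpha_t)\ge\alpha\}.
$$

Thus $N_T(\alpha)$ counts the invalid steps.

To measure the size of our sets we compare them with an oracle. A *$\beta$-valid path* is a sequence of $\mathcal G_t$-measurable levels $u_t$ with $M_t(u_t)\le\beta$ for all $t$. Its variation is $V_T(u):=\sum_{t<T}(u_{t+1}-u_t)_+$.

## 2 Adapting to bursts of errors

An isolated error says little about the current state, whereas a burst of errors is evidence against it. We therefore run the ACI recursion on bursts.

Fix $\beta\in(0,1)$, $\gamma,\delta\in(0,1]$, $n\ge1$ and $\alpha_1\in[0,1]$. For $k\ge1$ let

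$$
h_k:=\log\frac{nk(k+1)}{\delta},\qquad m_k:=\min\{m\in\mathbb Z:\mathbb P(\mathrm{Bin}(k,\beta)\ge m)\le e^{-h_k}\}.
$$

Note that $1\le m_1\le m_2\le\cdots$. Let $\sigma_t$ be the time of the last alarm before $t$, or $0$ if there is none. Define

$$
\mathrm{alarm}_t:=\mathbf 1\{\mathrm{err}_{t-k+1}+\dots+\mathrm{err}_t\ge m_k\text{ for some }1\le k\le t-\sigma_t\},
$$

and update

$$
\alpha_{t+1}:=\alpha_t+\gamma\,(1/n-\mathrm{alarm}_t). \tag{2}
$$

We call this method *alarm-driven ACI*. Like ACI, it needs only the bits $\mathrm{err}_t$ as feedback.

### 2.1 Choosing the parameters

The level $\beta$ fixes the size of the sets, $\gamma$ is their resolution, and $\delta$ controls false alarms. The time scale $n$ is the main choice. A large $n$ permits few alarms and hence few invalid steps, but the sets are then slow to shrink after conditions improve. Section 4.2.3 shows that this tradeoff is unavoidable. Neither $p$ nor $\alpha$ is an input.

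### 2.2 Example: a rare regime

Take $\hat C_t(a)=[a,\infty)$ for $a\in[0,1]$. Let $Y_t$ be uniform on $[0,1]$ in a calm state and uniform on $[0,\kappa]$ in a rare state. A hidden Markov chain enters the rare state with probability $\eta\le\min\{p,1-p\}$ and remains there with probability $p$.

Every level $a\ge\alpha\kappa$ is invalid in the rare state. Smaller levels miss with long-run frequency at most $\alpha\kappa+\eta/(1-p)$. If this is less than $\beta$, then any method with error frequency exactly $\beta$ must use levels $a\ge\alpha\kappa$ at a positive fraction of times. Given the past observations, each such step is invalid with probability at least $\eta$.

So ACI with target $\beta$ has linearly many invalid steps, whatever its step size. By Corollary 4.5, when $\beta<p\alpha$ the update (2) has $o(T)$ invalid steps and uses levels of at least $\beta\kappa-o(1)$ at almost all times. The example also shows why the long-run guarantee below has to be one-sided.

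## 3 Related Work

Refinements of ACI tune its step size or control regret on intervals [4, 9], enforce coverage over observed groups [3], and quantify the cost of the long-run constraint on i.i.d. data [10]. The per-step bounds in [2, 8, 9] deteriorate with the size of the shift. The closest work is by Liang, Ren and Chen [13]. For independent data they obtain minimax rates for the cumulative absolute conditional coverage error, using a scan of recent errors to trigger restarts. Those rates are sublinear only if the number of changes, or the total drift, is $o(T)$. Fang [7] shows that validity at every step is impossible under unknown shifts, and controls running averages instead. Oancea [15] gives approximate regime-conditional coverage in terms of the overlap between regimes and the error in estimating them. To our knowledge, no earlier method makes the invalid fraction vanish, with nontrivial sets, under arbitrary shifts arriving at a constant rate.

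Several of our tools are classical. Lemma 4.1 is the argument of [8]. Scanning over windows goes back to Lorden [14]. Likelihood ratios discounted by a survival probability are used by Tartakovsky et al. [17] to detect a signal of geometric duration. The statistic $R_t$ in our lower bounds is of Shiryaev's type [16], and $\lambda$ is its tail index in the sense of Kesten [11]. Consecutive errors are used in backtesting [6], and Lee, Barber and Willett [12] control the second moment of conditional miscoverage using known replicates. In Section 5 we do not know which observations are replicates. Hiding a poorly covered subpopulation inside an i.i.d. law, as in Theorem 5.2(a), follows the idea of Barber et al. [1]. Coverage at most points has also been studied for confidence bands [5].

## 4 Coverage guarantees

### 4.1 Distribution-free results

The results of this subsection hold for every data-generating process. Write $K_T:=T/n+1/\gamma+2$.

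**Lemma 4.1.** *There are at most $K_T-1$ alarms in the first $T$ steps.*

*Proof.* An alarm at time $t$ requires $\mathrm{err}_t=1$. Otherwise its window has length $k\ge2$, and the first $k-1$ steps of that window contain at least $m_k\ge m_{k-1}$ errors. They would have raised an alarm at $t-1$, contradicting $k\le t-\sigma_t$.

Hence no alarm occurs while $\alpha_t<0$, and so $\alpha_t\ge-\gamma$ always. Summing (2) gives $\sum_{t\le T}\mathrm{alarm}_t=T/n+(\alpha_1-\alpha_{T+1})/\gamma\le K_T-1$. $\square$

**Proposition 4.2.** *On every data sequence and for all $T$,*

$$
\frac1T\sum_{t=1}^T\mathrm{err}_t\le\beta+\sqrt{\frac{K_Th_T}{2T}}+\frac{K_T}{T}.
$$

*Proof.* Cut $\{1,\dots,T\}$ after each alarm, obtaining at most $K_T$ segments. A segment of length $k$ has no alarm in its first $k-1$ steps, so it contains at most $m_k$ errors. Hoeffding's inequality gives $m_k\le\beta k+\sqrt{kh_T/2}+1$. Sum over segments and apply the Cauchy–Schwarz inequality. $\square$

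The next result, proved in Section A.1, bounds the size of the sets. Recall that $\alpha_t\ge u_t-\gamma$ implies $\hat C_t(\alpha_t)\subseteq\hat C_t(u_t-\gamma)$.

**Theorem 4.3.** *For every filtration as in Section 1.1 and every $\beta$-valid path $u$,*

$$
\mathbb E\,\#\{t\le T:\alpha_t<u_t-\gamma\}\le2\delta T+\frac{2n}{\gamma}\big(2+\mathbb E V_T(u)\big).
$$

### 4.2 Performance in a persistent environment

#### 4.2.1 Setting

We call the environment *$(p,\Delta)$-persistent* if, for every $t$ and every $\mathcal G_t$-measurable level $a$,

$$
\mathbb P\big(M_{t+1}(a)\ge M_t(a)-\Delta\ \big|\ \mathcal F_t\big)\ge p. \tag{3}
$$

When $\Delta=0$ we say *$p$-persistent*. The condition says that with probability at least $p$, prediction does not become easier at the next step. It puts no limit on the size of a change. The slack $\Delta$ leaves room for gradual drift and for refitting.

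Suppose the score and quantile function are fixed. Call the environment *$p$-lazy* if, with probability at least $p$ given $\mathcal F_t$, the conditional law of the score at time $t+1$ equals the one at time $t$. Otherwise the new law is arbitrary, and may be chosen by an adversary who has seen the whole past.

Every $p$-lazy environment is $p$-persistent. This covers the hidden Markov model of [8] whenever its holding probabilities are at least $p$, with any state space and emission laws, and without stationarity or a spectral gap. Laziness is not necessary, however. A score whose location follows a symmetric random walk, with steps of any size, is $1/2$-persistent.

#### 4.2.2 Bound on the number of invalid steps

Most invalid stretches are too short to be noticed. But by (3), each invalid step has some chance of starting a stretch that is long enough, and unlucky enough, to raise an alarm. Since Lemma 4.1 limits the alarms, it also limits the invalid steps. The exponent $\lambda$ comes from the best balance between length and bad luck.

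**Theorem 4.4.** *Let $p\in(0,1]$ and $\alpha\in(0,1)$ satisfy $\beta<p\alpha$, and put $L:=1+\log(n/\delta)$. There is a constant $C=C(p,\alpha,\beta)$ such that in every $(p,\Delta)$-persistent environment and for all $T$,*

$$
\mathbb E\,N_T(\alpha+CL\Delta)\le C\,L^4\,(n/\delta)^{1-1/\lambda}\,K_T .
$$

The proof is in Section A.2. Substituting parameter values into the last three results gives our main guarantee.

**Corollary 4.5.** *Let $T\ge3$ and $1\le V\le T/\log^4T$. Run alarm-driven ACI with $\gamma=\delta=1/\log T$ and $n=T/(V\log^2T)$.*

1. *On every sequence, the error frequency is at most $\beta+O((\log T)^{-1/2})$.*
2. *For every process and every $\beta$-valid path with $\mathbb EV_T(u)\le V$, we have $\alpha_t\ge u_t-1/\log T$ at all but at most $8T/\log T$ steps in expectation.*
3. *For all $(p,\alpha)$ with $\beta<p\alpha$, and every $p$-persistent environment,*

$$
\mathbb E\,N_T(\alpha)\le C(p,\alpha,\beta)\;T^{1-1/\lambda}\,V^{1/\lambda}\log^6T .
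$$

For example, if $\alpha=0.1$, $\beta=0.05$ and $p=0.99$, then $1-1/\lambda\approx0.31$. The environment may change arbitrarily about $T/100$ times, yet for $V=1$ the number of invalid steps grows only like $T^{0.31}$, up to logarithms.

#### 4.2.3 Optimality of the threshold and the rate

All our lower bounds use responses in $[0,1]$ and the sets $\hat C_t(a)=[a,\infty)$ of Section 2.2. A *procedure* may choose $\alpha_t$ from all past observations, the current covariate and independent randomness. It may know $T$, $p$ and $\alpha$.

Some efficiency requirement is needed, since $\hat C_t=\mathbb R$ is always valid. Call a procedure *$\beta$-efficient* if $\mathbb E\,\#\{t\le T:\alpha_t\ge\beta\}\ge T/2$ when there are no covariates and the $Y_t$ are i.i.d. uniform. This constrains the procedure under only one distribution.

**Theorem 4.6.** *Let $p\in(0,1)$ and $0<\beta<\alpha<1$. Below, $c>0$ does not depend on $T$, $V$ or the procedure.*

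*(a) If $\beta>p\alpha$, every $\beta$-efficient procedure has $\mathbb EN_T(\alpha)\ge cT$ in some $p$-lazy environment.*

*(b) If $1\le s<\lambda$, every $\beta$-efficient procedure has $\mathbb EN_T(\alpha)\ge cT^{1-1/s}$ in some $p$-lazy environment.*

*(c) Fix $\gamma\in[0,\beta)$ and $1\le s<\lambda(p,\alpha,\beta-\gamma)$, and let $3\le V\le(1-p)T/4$. Suppose a procedure satisfies $\mathbb E\,\#\{t\le T:\alpha_t<u_t-\gamma\}\le T/4$ for every process and every $\beta$-valid path with $\mathbb EV_T(u)\le V$. Then $\mathbb EN_T(\alpha)\ge cT^{1-1/s}V^{1/s}$ in some $p$-lazy environment.*

The proof, in Section A.3, builds an environment that repeatedly visits an invalid state. It cancels the traces of these visits with small perturbations at other times, so that the observations look exactly i.i.d. The difficulty is that the perturbations must themselves persist, and so must be cancelled in turn.

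For large $T$, the method of Corollary 4.5 is $b$-efficient for each fixed $b<\beta$, and it meets the hypothesis of (c) for each fixed $\gamma>0$. Since $\lambda$ is continuous in $\beta$ on $(0,p\alpha)$, its rate is optimal up to a factor $T^{o(1)}$. This holds simultaneously for all $p<1$ and $\alpha>\beta/p$.

## 5 Impact of the environment on the price of validity

The adversary in Theorem 4.6 reacts to past responses, which a hidden Markov chain cannot do. We now ask how much this matters.

In this section $\mathcal G_t$ does not contain $X_t$. Let $P_t$ be the conditional law of $(X_t,Y_t)$ given $\mathcal G_t$, and let $d_t:=d_{\mathrm{TV}}(P_t,P_{t+1})$. The environment is *exogenous* if, given the entire random sequence $(P_t)$, the data are independent with these laws. In that case $\mathcal G_t$ is generated by $P_1,\dots,P_t$ and the past data, and $p$-lazy means $\mathbb P(P_{t+1}=P_t\mid P_1,\dots,P_t)\ge p$.

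### 5.1 Monitoring a base method

Let a base method produce set-valued rules $\Gamma_t(\cdot)$ from the data before time $t$, aiming at miscoverage $\beta$. We evaluate each rule on later observations as well. For $j\ge0$ put

$$
y_{t,j}:=\mathbf 1\{Y_{t+j}\notin\Gamma_t(X_{t+j})\}-\beta,\qquad e_{t,j}:=P_{t+j}\big(Y\notin\Gamma_t(X)\big)-\beta .
$$

Given positive weights $\omega_0,\dots,\omega_{J-1}$ with sum $\bar\omega$ and a budget $H>0$, define

$$
U_t:=\sum_{j<J}\omega_j\,y_{t,j}\,y_{t,j+1},\qquad\tau:=\min\{t:U_1+\dots+U_t>H\}.
$$

We report $\Gamma_t(X_t)$ while $t\le\tau+J$, and then switch to a conservative fallback method. This is implementable because $\{t\le\tau+J\}$ depends only on the data before time $t$. Let $N_T^0$ count the invalid steps up to $T$ at which the base set is reported, and write $\varepsilon:=\alpha-\beta$.

**Theorem 5.1.**

*(a) Let $p\in(1/2,1)$, $r:=(1-p)/p$, $\omega_j:=2r^j$ and $J:=\lceil\log T/\log(1/r)\rceil$, with $T\ge2$. In every exogenous $p$-lazy environment,*

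$$
\varepsilon^2\,\mathbb EN_T^0\le H+(J+1)\bar\omega+1 .
$$

*(b) Let $J=1$ and $\omega_0=1$. In every environment, $\varepsilon^2\,\mathbb EN_T^0\le H+2+\sum_{t\le T}\mathbb Ed_t$. In every exogenous environment, also $\varepsilon^2\,\mathbb EN_T^0\le2H+4+\sum_{t\le T}\mathbb Ed_t^2$.*

*(c) For any weights and every exogenous environment,*

$$
\mathbb P(\tau\le T)\le\frac{\bar\omega}{H}\Big(2\sqrt T+\max_{0\le j\le J}\sum_{t\le T}\mathbb Ee_{t,j}^2\Big).
$$

The proof is in Section A.4. The key to (a) is that the observable $U_t$ has conditional mean at least $e_{t,0}^2-r^J$, whatever the jumps are. The remainder decays precisely when $p>1/2$.

In what follows take $H=\sqrt T\log T$. As the base method take ordinary online conformal prediction with a fixed score, whose threshold is the $\lceil t(1-\beta)\rceil$-th smallest past score, or $\infty$ if there are too few. On i.i.d. data with continuous scores, the Beta law of uniform order statistics gives $\mathbb Ee_{t,j}^2=O(1/t)$. By (c), the monitored method then coincides with ordinary conformal prediction with probability $1-O(1/\log T)$.

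### 5.2 A threshold at $p=1/2$

**Theorem 5.2.** *Let $p\in(0,1)$ and $0<\beta<\alpha<1$.*

*(a) If $p\le1/2$ and $\beta\ge p\alpha$, every $\beta$-efficient procedure has $\mathbb EN_T(\alpha)\ge pT/2$ in a $p$-lazy hidden Markov model with two states.*

*(b) If $p>1/2$, there is a method with at most $C(p,\alpha)\,\varepsilon^{-2}\sqrt T\log^6T$ expected invalid steps in every exogenous $p$-lazy environment. On i.i.d. data with continuous scores, it coincides with level-$\beta$ conformal prediction with probability $1-O(1/\log T)$.*

*(c) If $1\le s\le2$ and $s<\lambda$, every $\beta$-efficient procedure has $\mathbb EN_T(\alpha)\ge c(p,\alpha,\beta,s)\,T^{1-1/s}$ in a $p$-lazy hidden Markov model with two states.*

The proof is in Section A.5. Together with Corollary 4.5 and Theorem 4.6, this establishes the table in the introduction.

In (b) we may take $\beta=\alpha-T^{-1/5}$. So consider methods that are valid at almost all steps in every exogenous $p$-lazy environment. The supremum of the levels at which they can operate on i.i.d. data is $p\alpha$ for $p\le1/2$, and it jumps to $\alpha$ as soon as $p>1/2$.

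### 5.3 Gradual drift

Now suppose that $d_t\le\Delta$ for all $t$. The minimax average tracking error under drift $\Delta$ is of order $\Delta^{1/3}$, up to logarithms [13]. Deducing validity from tracking therefore needs a margin $\varepsilon$ of at least that order. A much smaller margin suffices.

Use Theorem 5.1(b), with ACI at target $\alpha\eta$ and a fixed step size as the fallback. Summing the ACI recursion shows that it makes at most $\alpha\eta T+O(1)$ errors, and hence has at most $\eta T+O(1)$ expected invalid steps. The total invalid fraction is then at most $2\eta+o(1)$, provided that

$$
\varepsilon\ge\sqrt{\Delta/\eta}\ \ \text{in general},\qquad\text{or}\qquad\varepsilon\ge\Delta/\sqrt\eta\ \ \text{for exogenous environments}.
$$

Here $\varepsilon$ is the margin paid on stable data. When the distribution really drifts, the method may switch to its fallback. Both powers of $\Delta$ are optimal, as we prove in Section A.6.

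**Proposition 5.3.** *Let $\beta_*:=\min\{\beta,1-\beta\}$ and $0<\Delta\le\beta_*$, and consider any $\beta$-efficient procedure.*

*(a) If $\varepsilon\le\Delta/2$, some exogenous environment with all $d_t\le\Delta$ gives $\mathbb EN_T(\alpha)\ge T/4$.*

*(b) If $\varepsilon\le\beta_*\sqrt\Delta/80$ and $T\ge40/\sqrt\Delta$, some environment with all $d_t\le\Delta$ gives $\mathbb EN_T(\alpha)\ge T/16$.*

## 6 Discussion

Conditional validity at almost all times is possible in environments that change far too quickly to be tracked, and its price is set by persistence. Several questions remain. Our bounds are in expectation, the upper and lower bounds match only up to factors $T^{o(1)}$, and we have not tested the methods on data. For exogenous environments with $p\le1/2$ and $2<\lambda<\infty$, we know only that the optimal exponent lies in $[1/2,\,1-1/\lambda]$. Finally, condition (3) gives invalid stretches at least geometric tails. It would be useful to find the price of validity for other laws of regime duration.

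## References

[1] R. F. Barber, E. J. Candès, A. Ramdas and R. J. Tibshirani. The limits of distribution-free conditional predictive inference. *Information and Inference*, 2021.

[2] R. F. Barber, E. J. Candès, A. Ramdas and R. J. Tibshirani. Conformal prediction beyond exchangeability. *Annals of Statistics*, 2023.

[3] O. Bastani, V. Gupta, C. Jung, G. Noarov, R. Ramalingam and A. Roth. Practical adversarial multivalid conformal prediction. *NeurIPS*, 2022.

[4] A. Bhatnagar, H. Wang, C. Xiong and Y. Bai. Improved online conformal prediction via strongly adaptive online learning. *ICML*, 2023.

[5] T. T. Cai, M. Low and Z. Ma. Adaptive confidence bands for nonparametric regression functions. *JASA*, 2014.

[6] P. Christoffersen. Evaluating interval forecasts. *International Economic Review*, 1998.

[7] C. Fang. Anytime valid conformal prediction on streaming time series. arXiv:2611.20905, 2026.

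[8] I. Gibbs and E. J. Candès. Adaptive conformal inference under distribution shift. *NeurIPS*, 2021.

[9] I. Gibbs and E. J. Candès. Conformal inference for online prediction with arbitrary distribution shifts. *JMLR*, 2024.

[10] Y. Gui, R. F. Barber and C. Ma. The cost of enforcing long-run coverage: a phase transition in online conformal prediction. arXiv:2611.21542, 2026.

[11] H. Kesten. Random difference equations and renewal theory for products of random matrices. *Acta Mathematica*, 1973.

[12] Y. Lee, R. F. Barber and R. Willett. Distribution-free inference with hierarchical data. arXiv:2306.06342, 2023.

[13] J. Liang, Z. Ren and Y. Chen. Optimal training-conditional regret for online conformal prediction. arXiv:2602.16537, 2026.

[14] G. Lorden. Procedures for reacting to a change in distribution. *Annals of Mathematical Statistics*, 1971.

[15] B. Oancea. Dynamic regime-aware conformal calibration for reliable economic forecast intervals under multiple distribution shifts. arXiv:2608.17079, 2026.

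[16] A. N. Shiryaev. On optimum methods in quickest detection problems. *Theory of Probability and Its Applications*, 1963.

[17] A. G. Tartakovsky, N. R. Berenkov, A. E. Kolessa and I. V. Nikiforov. Optimal sequential detection of signals with unknown appearance and disappearance points in time. arXiv:2102.01310, 2021.

[18] V. Vovk, A. Gammerman and G. Shafer. *Algorithmic Learning in a Random World*. Springer, 2005.

## A Appendix

### A.1 Size of the prediction sets

**Lemma A.1.** *If $x_t,b_t\ge0$, $c>0$ and $x_{t+1}\le(x_t+b_t-c)_+$, then*

$$
\#\{2\le t\le T:x_t>0\}\le\Big(x_1+\sum_{t<T}b_t\Big)\Big/c .
$$

*Proof.* Sum the inequalities $x_{t+1}\le x_t+b_t-c\,\mathbf 1\{x_{t+1}>0\}$. $\square$

*Proof of Theorem 4.3.* Define a slowly rising minorant of $u$ by

$$
v_1:=\min\{u_1,\alpha_1\},\qquad v_{t+1}:=\min\{u_{t+1},\,v_t+\gamma/(2n)\}.
$$

The gap $g_t:=u_t-v_t$ satisfies $g_{t+1}=(g_t+u_{t+1}-u_t-\gamma/(2n))_+$. Also $g_1\le1$, because validity forces $u_1\le1$. By Lemma A.1,

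$$
\#\{t\le T:g_t>0\}\le1+\frac{2n}{\gamma}(1+V_T(u))\le\frac{2n}{\gamma}(2+V_T(u)). \tag{4}
$$

Let $Z_t:=\mathrm{err}_t\,\mathbf 1\{\alpha_t\le u_t\}$, so that $\mathbb P(Z_t=1\mid\mathcal G_t)\le\beta$. Any sum of $k$ consecutive $Z$'s is then stochastically dominated by $\mathrm{Bin}(k,\beta)$. Let $f_t$ indicate that $Z_{t-k+1}+\dots+Z_t\ge m_k$ for some $k\le t$. A union bound gives $\mathbb Ef_t\le\sum_ke^{-h_k}=\delta/n$.

Put $D_t:=(v_t-\gamma-\alpha_t)_+$, so that $D_1=0$. We claim that

$$
D_{t+1}\le\big(D_t+\gamma f_t-\gamma/(2n)\big)_+ .
$$

If $\mathrm{alarm}_t\le f_t$, this follows from (2) and $v_{t+1}\le v_t+\gamma/(2n)$. Otherwise $\mathrm{alarm}_t=1$ and $f_t=0$, so the window that raised the alarm contains a time $i$ with $\alpha_i>u_i\ge v_i$. There is no alarm in $[i,t-1]$, and hence $\alpha_t=\alpha_i+\gamma(t-i)/n\ge v_t$. It follows that $\alpha_{t+1}\ge v_{t+1}-\gamma$, that is, $D_{t+1}=0$.

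Lemma A.1 now gives $\mathbb E\,\#\{t\le T:D_t>0\}\le2n\sum_{t<T}\mathbb Ef_t\le2\delta T$. Whenever $g_t=D_t=0$ we have $\alpha_t\ge u_t-\gamma$. Adding the expectation of (4) completes the proof. $\square$

### A.2 Number of invalid steps

Write $b_k(m):=\mathbb P(\mathrm{Bin}(k,\alpha)\ge m)$ and $\chi_t(a):=\mathbf 1\{Y_t\notin\hat C_t(a)\}$.

**Lemma A.2.** *Assume (3), and let $a$ be $\mathcal G_t$-measurable. On the event $\{M_t(a)\ge\alpha+(k-1)\Delta\}$, for every integer $m$,*

$$
\mathbb P\Big(\sum_{j=0}^{k-1}\chi_{t+j}(a)\ge m\ \Big|\ \mathcal G_t\Big)\ge p^{k-1}b_k(m).
$$

*Proof.* We use induction on $k$, the case $k=1$ being immediate. On the stated event, (3) shows that $M_{t+1}(a)\ge\alpha+(k-2)\Delta$ has probability at least $p$ given $\mathcal F_t$. This event belongs to $\mathcal G_{t+1}$. The induction hypothesis at time $t+1$ therefore gives

$$
\mathbb P\Big(\sum_{j=0}^{k-1}\chi_{t+j}(a)\ge m\ \Big|\ \mathcal F_t\Big)\ge p^{k-1}\,b_{k-1}\big(m-\chi_t(a)\big).
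$$

The right side is non-decreasing in $\chi_t(a)$, which equals one with probability at least $\alpha$ given $\mathcal G_t$. Its conditional mean is thus at least $p^{k-1}[\alpha b_{k-1}(m-1)+(1-\alpha)b_{k-1}(m)]=p^{k-1}b_k(m)$. $\square$

*Proof of Theorem 4.4.* Fix $k$ and put $q:=p^{k-1}b_k(m_k)$. Suppose that $\sum_{j<k}\chi_{t+j}(\alpha_t)\ge m_k$. If there is no alarm in $[t,t+k-2]$, then $\alpha_{t+j}\ge\alpha_t$, and so $\mathrm{err}_{t+j}\ge\chi_{t+j}(\alpha_t)$, for all $j<k$. This forces an alarm at $t+k-1$. In either case there is an alarm in $[t,t+k-1]$. By Lemma A.2,

$$
q\,\mathbb P\big(M_t(\alpha_t)\ge\alpha+(k-1)\Delta\big)\le\sum_{j<k}\mathbb E\,\mathrm{alarm}_{t+j}.
$$

Sum over $t\le T-k+1$, use Lemma 4.1, and count the last $k-1$ steps separately. This yields

$$
\mathbb EN_T\big(\alpha+(k-1)\Delta\big)\le kK_T/q. \tag{5}
$$

It remains to choose $k$. Constants below depend only on $(p,\alpha,\beta)$, and $\mathrm{kl}$ denotes the Bernoulli relative entropy. Since $\psi(\lambda)=1$, there is $x\in(\beta,1)$ with

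$$
x=\beta\Big(\frac{p\alpha}{\beta}\Big)^\lambda,\qquad1-x=(1-\beta)\Big(\frac{p(1-\alpha)}{1-\beta}\Big)^\lambda .
$$

Put $I:=\mathrm{kl}(x\|\beta)>0$. Substituting these expressions gives $I=\lambda[\log p+I-\mathrm{kl}(x\|\alpha)]$, that is,

$$
\log(1/p)+\mathrm{kl}(x\|\alpha)=(1-1/\lambda)\,I. \tag{6}
$$

Let $k$ be the least positive integer with $kI\ge h_k$. Then $k\le CL$ and $kI\le h_k+I$. Chernoff's bound gives $m_k\le m:=\lceil kx\rceil\le k$. Convexity of $\mathrm{kl}(\cdot\|\alpha)$ on $[x,1]$ gives

$$
k\,\mathrm{kl}(m/k\|\alpha)\le k\,\mathrm{kl}(x\|\alpha)+\frac{\log(1/\alpha)}{1-x}.
$$

Combine this with (6) and the standard bound $\mathbb P(\mathrm{Bin}(k,\alpha)=m)\ge(k+1)^{-1}e^{-k\,\mathrm{kl}(m/k\|\alpha)}$. We obtain

$$
q\ge\frac{c}{k+1}\,e^{-(1-1/\lambda)kI}\ge c'\,k^{-3}\,(n/\delta)^{-(1-1/\lambda)}.
$$

Inserting this into (5) proves the theorem. $\square$

### A.3 Masking an invalid state

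We first introduce notation shared by all the lower bounds. Let $w(y):=1/\beta$ for $y<\beta$ and $w(y):=-1/(1-\beta)$ for $y\ge\beta$. Put $w_t:=w(Y_t)$ and $\bar w:=1/\min\{\beta,1-\beta\}$. For $e\in[-\beta,1-\beta]$, let $P^{(e)}$ be the law on $[0,1]$ with density $1+e\,w(y)$. This family has three properties.

- We have $d_{\mathrm{TV}}(P^{(e)},P^{(e')})=|e-e'|$.
- A mixture of the $P^{(e)}$ in which $e$ has mean zero is uniform.
- Under $P^{(e)}$, every level $a\ge\beta$ has miscoverage at least $\beta+e$.

Our environments have a hidden state $e_t$, included in $\mathcal G_t$, and draw $Y_t\sim P^{(e_t)}$. Step $t$ is invalid whenever $\alpha_t\ge\beta$ and $e_t\ge\varepsilon=\alpha-\beta$.

Let $\mathbb P_0$ be the i.i.d. uniform law, and define

$$
\Lambda_t:=p(1+\varepsilon w_t),\qquad R_1:=1,\qquad R_{t+1}:=\Lambda_tR_t+1 .
$$

Under $\mathbb P_0$, the variable $\Lambda_t$ is independent of $R_t$ and $\mathbb E_0\Lambda_t^s=\psi(s)$. For $1\le s<\lambda$, Minkowski's inequality gives

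$$
(\mathbb E_0R_t^s)^{1/s}\le C_s:=\big(1-\psi(s)^{1/s}\big)^{-1}\quad\text{for all }t. \tag{7}
$$

Finally, set

$$
\kappa:=\min\Big\{\frac\varepsilon2,\frac{1-p}{2\bar w}\Big\},\qquad B:=\frac{2(2\bar w+1)}{1-p},\qquad\rho:=\min\Big\{\frac\kappa B,\frac{1-p}{2B^2}\Big\}.
$$

**Lemma A.3.** *Let $0<\eta\le\rho$ and $\zeta:=\min\{t:\eta R_t>\rho\}$. There is a $p$-lazy environment with the following property. On $\{t<\zeta\}$, conditionally on $Y_1,\dots,Y_{t-1}$, the response $Y_t$ is uniform and $e_t=\varepsilon$ with probability $\eta R_t\ge\eta$.*

*Proof.* Write $\langle e\rangle$ for the unit mass at $e$, and $\nu_t$ for the law of $e_t$ given $Y_1,\dots,Y_{t-1}$. For $t\le\zeta$ we maintain the invariant

$$
\int e\,d\nu_t=0,\qquad\nu_t=\eta R_t\langle\varepsilon\rangle+\nu_t^\circ,\qquad\operatorname{supp}\nu_t^\circ\subseteq[-\kappa,\kappa],\qquad\int e^2\,d\nu_t^\circ\le\rho .
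$$

This implies the stated property. The laws $P^{(e)}$ involved are well defined because $\kappa\le1/\bar w$.

Start from $\nu_1:=\eta\langle\varepsilon\rangle+(1-\eta)\langle c_0\rangle$, where $c_0:=-\eta\varepsilon/(1-\eta)$. Since $|c_0|\le B\rho\le\kappa$ and $B^2\rho^2\le\rho$, the invariant holds at $t=1$.

Let $t<\zeta$. Then $z_t:=\int e^2d\nu_t\le2\rho$. After $Y_t$ is seen, the posterior of $e_t$ is $(1+ew_t)\,\nu_t(de)$, which has mean $w_tz_t$. Using fresh randomness, set

$$
e_{t+1}:=\begin{cases}e_t&\text{with probability }p,\\ \varepsilon&\text{with probability }\eta,\\ c_t:=-\dfrac{p\,w_tz_t+\eta\varepsilon}{1-p-\eta}&\text{with probability }1-p-\eta.\end{cases}
$$

The choice of $c_t$ gives $\nu_{t+1}$ mean zero. Since $\eta\le(1-p)/2$, we have $|c_t|\le B\rho\le\kappa$. The mass at $\varepsilon$ becomes $\Lambda_t\eta R_t+\eta=\eta R_{t+1}$. The remaining mass satisfies

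$$
\int e^2\,d\nu_{t+1}^\circ\le p(1+\kappa\bar w)\rho+c_t^2\le\frac{1+p}{2}\,\rho+B^2\rho^2\le\rho .
$$

Thus the invariant is preserved. From time $\zeta$ onward, hold the state fixed. $\square$

*Proof of Theorem 4.6.* The event $\{\zeta>t\}$ is determined by $Y_1,\dots,Y_{t-1}$. In the environment of Lemma A.3, the joint density of these observations equals one on that event. For a $\beta$-efficient procedure, therefore,

$$
\mathbb EN_T(\alpha)\ge\eta\sum_{t\le T}\mathbb P_0(\alpha_t\ge\beta,\ \zeta>t)\ge\eta T\Big(\frac12-\mathbb P_0(\zeta\le T)\Big). \tag{8}
$$

(a) Here $\Lambda_t\le p\alpha/\beta<1$, so $R_t\le(1-p\alpha/\beta)^{-1}$. Taking $\eta=\rho(1-p\alpha/\beta)$ makes $\zeta=\infty$, and (8) gives the claim.

(b) Take $\eta=\rho\,C_s^{-1}(4T)^{-1/s}$. By (7), Markov's inequality and a union bound, $\mathbb P_0(\zeta\le T)\le T(C_s\eta/\rho)^s=1/4$. Then (8) gives $\mathbb EN_T(\alpha)\ge\eta T/4$.

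(c) Use the construction with $\beta-\gamma$ in place of $\beta$. Choose $\eta$ as in (b), but for the horizon $n_0:=\lceil3T/V\rceil$. Run it in independent cycles as follows. The *masked* part of a cycle consists of its first $\zeta-1$ steps. At each subsequent step, with probability $p$ the state is held and the step is *idle*. Otherwise a new cycle begins, with a state drawn from $\nu_1$. This environment is $p$-lazy.

Let the covariate $X_t$ indicate idle steps, and include it in $\mathcal G_t$. The cycle boundaries are then observable. At a masked step, given everything observed so far, $Y_t$ is uniform and the invalid state has probability at least $\eta$.

Each cycle has at least $n_0$ masked steps with probability at least $3/4$. At most $T/n_0+1$ such long cycles can begin by time $T$. By Wald's identity, the expected number of cycles begun by time $T$ is at most $\frac43(T/n_0+1)\le V$. The expected number of idle steps is then at most $Vp/(1-p)\le T/4$.

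With respect to the filtration of the observations alone, $u_t:=\beta(1-X_t)$ is a $\beta$-valid path with $\mathbb EV_T(u)\le V$. By hypothesis, the expected number of masked steps with $\alpha_t\ge\beta-\gamma$ is therefore at least $T/2$. Given the observations, each is invalid with probability at least $\eta$. Hence $\mathbb EN_T(\alpha)\ge\eta T/2\ge cT(V/T)^{1/s}$. $\square$

### A.4 Monitoring bounds

*Proof of Theorem 5.1.* The indicator $I_t:=\mathbf 1\{t\le\tau+J\}$ is $\mathcal G_t$-measurable. Since $|U_t|\le\bar\omega$, the definition of $\tau$ gives $\sum_{t\le T}I_tU_t\le H+(J+1)\bar\omega$. Thus

$$
\sum_{t\le T}\mathbb E\big[I_t\,\mathbb E[U_t\mid\mathcal G_t]\big]\le H+(J+1)\bar\omega,\qquad\text{while}\qquad\varepsilon^2N_T^0\le\sum_{t\le T}I_t\,e_{t,0}^2. \tag{9}
$$

For (a) and (b) it therefore suffices to bound $\mathbb E[U_t\mid\mathcal G_t]$ from below.

In an exogenous environment, let $\mathcal H_t$ be generated by the whole sequence $(P_i)$ and the data up to time $t$. Then $\mathcal G_t\subseteq\mathcal H_{t-1}$, and conditional independence gives

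$$
\mathbb E[y_{t,j}y_{t,j+1}\mid\mathcal H_{t-1}]=e_{t,j}e_{t,j+1}. \tag{10}
$$

(a) Fix $t$ and abbreviate $e_j=e_{t,j}$. Consider $2e_je_{j+1}+re_{j+1}^2$. It equals $(2+r)e_j^2$ if the distribution is held, and by completing the square it is always at least $-e_j^2/r$. By exogeneity, the distribution is held with probability at least $p$ given $\mathcal G_{t+j}$. So

$$
\mathbb E[2e_je_{j+1}+re_{j+1}^2\mid\mathcal G_{t+j}]\ge\Big(p(2+r)-\frac{1-p}{r}\Big)e_j^2=e_j^2 .
$$

Multiply by $r^j$, condition on $\mathcal G_t$, and sum over $j<J$. The sum telescopes, and (10) gives

$$
\mathbb E[U_t\mid\mathcal G_t]\ge e_{t,0}^2-r^J\,\mathbb E[e_{t,J}^2\mid\mathcal G_t]\ge e_{t,0}^2-1/T .
$$

Now apply (9).

(b) We have $|e_{t,1}-e_{t,0}|\le d_t$. Conditioning first on $\mathcal G_{t+1}$ gives

$$
\mathbb E[U_t\mid\mathcal G_t]=\mathbb E[y_{t,0}\,e_{t,1}\mid\mathcal G_t]\ge e_{t,0}^2-\mathbb E[d_t\mid\mathcal G_t].
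$$

In the exogenous case, use (10) and $2e_{t,0}e_{t,1}\ge e_{t,0}^2-d_t^2$ instead. Both bounds then follow from (9).

(c) Decompose

$$
y_{t,j}y_{t,j+1}=y_{t,j}(y_{t,j+1}-e_{t,j+1})+(y_{t,j}-e_{t,j})e_{t,j+1}+e_{t,j}e_{t,j+1}.
$$

For fixed $j$, the first two terms are martingale differences in $t$, for the filtrations $(\mathcal H_{t+j+1})_t$ and $(\mathcal H_{t+j})_t$ respectively. Their second moments are at most $1/4$. By Doob's inequality, each has maximal absolute partial sum up to $T$ of expectation at most $\sqrt T$. By the Cauchy–Schwarz inequality, the third term contributes at most $\max_{j\le J}\sum_{t\le T}\mathbb Ee_{t,j}^2$. Sum with the weights $\omega_j$ and apply Markov's inequality. $\square$

### A.5 Exogenous environments

*Proof of Theorem 5.2.* (a) Let the states be i.i.d., equal to $\varepsilon$ with probability $p$ and to $-p\varepsilon/(1-p)$ otherwise. The second value is at least $-\beta$ because $p\alpha\le\beta$. The holding probabilities are $p$ and $1-p\ge p$. The observations are i.i.d. uniform and $e_t$ is independent of $\alpha_t$, so $\mathbb EN_T(\alpha)\ge pT/2$.

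(b) Use Theorem 5.1(a), with the base method and budget of Section 5.1. Note that $\bar\omega\le2/(1-r)$. For the fallback, run the method of Corollary 4.5 in parallel from time 1, with a fixed score and quantile function, $V=1$, and level $\beta_0:=p^2\alpha^2$. At this level $\psi(2)\ge1$, so $\lambda(p,\alpha,\beta_0)\le2$. The fallback thus has $O(\sqrt T\log^6T)$ expected invalid steps. Adding $\mathbb EN_T^0$ gives the bound. The statement about i.i.d. data was shown in Section 5.1.

(c) Take the chain on $\{0,\varepsilon\}$ that starts in $\varepsilon$ with probability $\eta$, enters it with probability $\eta$, and remains there with probability $p$. Assume $\eta\le\min\{p,\,1-p,\,1/(2C_s)\}$.

Let $\pi_t:=\mathbb P(e_t=\varepsilon\mid Y_1,\dots,Y_{t-1})$, so that $\pi_t\ge\eta$. By Bayes' rule the odds $o_t:=\pi_t/(1-\pi_t)$ satisfy

$$
o_1=\frac{\eta}{1-\eta},\qquad o_{t+1}\le\frac{\Lambda_to_t+\eta}{1-\eta}.
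$$

As in (7), this gives $(\mathbb E_0o_t^s)^{1/s}\le\eta/(1-\eta-\psi(s)^{1/s})\le2C_s\eta$. Now use $\mathrm{kl}(a\|b)\le(a-b)^2/(b(1-b))$ and $\pi_t^2\le o_t^s$. For the laws of $Y_1,\dots,Y_T$ we obtain

$$
\mathrm{KL}(\mathbb P_0\|\mathbb P)=\sum_{t\le T}\mathbb E_0\,\mathrm{kl}(\beta\|\beta+\varepsilon\pi_t)\le\frac{T(2C_s\eta)^s}{\beta(1-\alpha)}.
$$

For $\eta=cT^{-1/s}$ with $c$ small, this is at most $1/8$. By Pinsker's inequality the two laws are then within $1/4$ in total variation. Hence $\mathbb E\,\#\{t\le T:\alpha_t\ge\beta\}\ge T/4$, and $\mathbb EN_T(\alpha)\ge\eta T/4$. $\square$

### A.6 Lower bounds under gradual drift

*Proof of Proposition 5.3.* (a) Take $e_t=\pm\Delta/2$ with i.i.d. fair signs. The observations are i.i.d. uniform, and each step with $\alpha_t\ge\beta$ is invalid with probability at least $1/2$.

(b) Put $\ell:=\lceil\Delta^{-1/2}\rceil\le2\Delta^{-1/2}$ and $\theta:=1/(20\bar w\ell)$. Split time into blocks of length $10\ell$, and draw an independent fair sign $\xi$ for each block. At position $i\in\{0,\dots,10\ell-1\}$ of a block, let $\mu_i$ be the mean of $\xi$ given the past observations. Use the state

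$$
e_i:=a_i(\xi-\mu_i),\qquad a_i:=\theta\min\{1,\ i/\ell,\ (10\ell-i)/\ell\}.
$$

Since $|e_i|\le2\theta\le1/\bar w$, the state is admissible. It has conditional mean zero, so the observations are i.i.d. uniform.

Bayes' rule gives $\mu_{i+1}=\mu_i+a_iw_i(1-\mu_i^2)$ with $\mu_0=0$. Therefore $|\mu_i|\le10\ell\theta\bar w=1/2$, and

$$
|e_{i+1}-e_i|\le2\theta/\ell+\bar w\theta^2\le\ell^{-2}\le\Delta .
$$

The same bound holds across block boundaries, since the last state of a block is at most $2\theta/\ell$ in absolute value and the next is zero.

At positions $\ell\le i\le9\ell$, the event $\xi=1$ has conditional probability at least $1/4$. On that event $e_i\ge\theta/2\ge\beta_*\sqrt\Delta/80\ge\varepsilon$. At most $T/5+\ell$ of the first $T$ steps lie outside these positions, and $T\ge20\ell$. Hence

$$
\mathbb EN_T(\alpha)\ge\frac14\Big(\frac T2-\frac T5-\ell\Big)\ge\frac{T}{16}.\qquad\square
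$$
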